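\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,mathtools,enumitem}
\usepackage[T1]{fontenc}
\setenumerate[1]{label=(\roman*)}
\newcommand{\A}{\mathbb A}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\Int}{Int}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\title{Increasing unions of non-archimedean polydiscs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the union problem for polydiscs in non-archimedean geometry. Over a spherically complete field, we show that an increasing union of open polydiscs is fibered over an open polydisc, through which all its bounded functions factor. It is the product of this polydisc and an affine space when the fibers have dimension at most one, but not in general. In particular, bounded unions are polydiscs, and this property characterizes spherically complete fields. Over any field we prove that unions of bidiscs are Stein, in contrast with the complex case, while in every higher dimension some unions carry only constant functions. Finally, over an algebraically closed field of residue characteristic zero, we prove that an increasing union of affine planes is an affine plane.
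\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a complete non-archimedean field, and let $X$ be a $K$-analytic space which is the union of an increasing sequence of open subsets, each isomorphic to an $n$-dimensional open polydisc. The obvious examples are the products of an open polydisc and an affine space. In this paper we address the union problem for polydiscs: is $X$ such a product, and is it at least a Stein space? The difficulty is that the coordinates of one polydisc need not extend to the next one.

Over the complex numbers these questions have a long history. Forn{\ae}ss and Stout \cite{FSt} proved that a taut union of polydiscs is a polydisc, and Forn{\ae}ss and Sibony \cite{FSi} studied general unions by means of the Kobayashi metric, describing those where it degenerates in at most one direction. On the other hand, Forn{\ae}ss constructed a three-dimensional union which is not Stein \cite{F76}, as well as the exotic domains known as short $\mathbb C^2$'s \cite{F04}. Wold \cite{W10} later found an increasing union of copies of $\mathbb C^2$ which is not Stein, and by work of Boc Thaler and Forstneri\v c \cite{BF} such a union may have no non-constant holomorphic functions.

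The non-archimedean problem arises in Fargues' theory of $p$-divisible rigid analytic groups \cite{Far}. Over an algebraically closed $p$-adic field, the identity component of such a group is an increasing union of polydiscs, and it comes from a formal $p$-divisible group exactly when it is an open unit polydisc. In their classification of $p$-divisible groups, Scholze and Weinstein \cite[\S5.2]{SW} pass from the first property to the second for the groups they consider, over a spherically complete algebraically closed field with value group $\R_{>0}$. The idea of using spherical completeness to obtain global coordinates appears there, and the role of this hypothesis in the function theory of open discs goes back to Lazard \cite{Laz}. We are not aware of a treatment of general unions.

We attach to $X$ an integer $b$ between $0$ and $n$, its corank, which counts the tangent directions in which the polydiscs become arbitrarily large. When $K$ is spherically complete, for instance discretely valued, we prove in Theorem~\ref{thm_structure} that $X$ is fibered over an open polydisc $D$ of dimension $n-b$, and that $X$ and $D$ have the same bounded functions. It follows that a union of polydiscs contained in an affinoid space is a polydisc (Corollary~\ref{cor_bounded}). If $b=1$, then $X\cong D\times\A^1$ by Theorem~\ref{thm_corank_one}. The fibration is obtained by averaging the coordinates of the given polydiscs with a linear functional on bounded sequences.

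Both hypotheses are sharp. Over every field which is not spherically complete there are bounded unions which are not polydiscs (Theorem~\ref{thm_not_spherical}). Over every field, and for every $b\geq2$, there are unions of corank $b$ which are not products of the expected form (Theorem~\ref{thm_short}). The latter are modeled on the examples of \cite{F04}.

The answer to the second question differs from the complex one. Over any field, all $n$-dimensional unions of polydiscs are Stein if and only if $n\leq2$. For $n\geq3$ we use a map of Wermer \cite{Wer}, as in \cite{F76}, to build a union with no non-constant functions (Theorem~\ref{thm_no_functions}). For $n=2$ we prove that a bidisc embedded in another bidisc is always a Weierstrass domain (Theorem~\ref{thm_runge}).

More can be said in dimension two when $K$ is algebraically closed of residue characteristic zero. We show in Theorem~\ref{thm_plane} that an increasing union of affine planes is then an affine plane and that, if $K$ is also spherically complete, every union of bidiscs is an open subset of $\A^2$. This rests on the approximate roots of Abhyankar and Moh \cite{AM}, which Sathaye \cite{Sat} used in a similar way to study affine planes over discrete valuation rings. We do not know whether Theorem~\ref{thm_plane} holds in positive residue characteristic.

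\medskip

The paper is organized as follows. Section~\ref{sec_polydiscs} collects elementary facts about maps between polydiscs. In Section~\ref{sec_unions} we define the corank and set up the averaging procedure, from which the structure theorems are deduced in Section~\ref{sec_structure}. The three counterexamples are constructed in Section~\ref{sec_exotic}, and Section~\ref{sec_bidiscs} deals with dimension two.

\subsection*{Notation}
The absolute value of $K$ is assumed to be non-trivial. We write $K^\circ$ for the valuation ring and $k$ for the residue field, and a tilde denotes reduction. The letter $L$ stands for a complete extension of $K$. Analytic spaces are those of Berkovich \cite{Ber}, $\A^n$ is the analytic affine space, and polydiscs have arbitrary positive real radii. We denote by $\|f\|_C$ the supremum of $|f|$ on a set $C$, by $\OO^b(X)$ the ring of bounded analytic functions on $X$, and by $\Int(B)$ the interior of an affinoid space $B$ relative to $K$. All norms and seminorms are ultrametric.

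\section{Polydiscs}\label{sec_polydiscs}

In this section we describe polydiscs in terms of norms, and prove the versions of the Schwarz lemma and of the inverse function theorem that we need.

\medskip

A norm $N$ on a finite-dimensional $K$-vector space $V$ is \emph{split} if it admits an \emph{orthogonal basis}, that is a basis $(e_i)$ such that $N(\sum a_ie_i)=\max|a_i|N(e_i)$. This formula extends $N$ to $V\otimes_KL$. If $A$ is a linear map and $N'$ is a split norm on its target, an inequality $N'(Av)\leq cN(v)$ can be tested on the $e_i$, so it remains true over $L$.

We denote by $D(N,\rho)$ the open subset $\{N<\rho\}$ of the analytic affine space attached to $V$, and set $D(N)=D(N,1)$. This is the open polydisc of radii $r_i=N(e_i)^{-1}$, and a function $f=\sum a_Ix^I$ on it satisfies $\|f\|_{D(N)}=\sup|a_I|r^I$. Recall that an invertible function on a closed polydisc has the form $c(1+g)$, with $c\in K^\times$ and $\|g\|<1$. In particular, invertible functions on open polydiscs have constant absolute value.

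\begin{lemma}\label{lem_schwarz}
Let $N$ and $N'$ be split norms on $V$ and $V'$, and let $h\colon D(N)\to V'$ be an analytic map such that $h(0)=0$ and $N'(h)\leq1$ everywhere. Write $h=A+h_+$, where $A$ is the linear part of $h$. If $v,v'$ are $L$-points with $N(v),N(v')\leq\sigma<1$, then
\[
N'(Av)\leq N(v)\qquad\text{and}\qquad N'\big(h_+(v)-h_+(v')\big)\leq\sigma N(v-v').
\]
In particular $N'(h(v)-h(v'))\leq N(v-v')$, and $h$ maps $D(N)$ to $D(N')$.
\end{lemma}

\begin{proof}
Choose orthogonal bases. If a coordinate $\sum a_Ix^I$ of $h$ is bounded by $c$, then $|a_I|r^I\leq c$ for all $I$. By changing one factor at a time, we see that a monomial of degree $m\geq1$ satisfies $|x^I(v)-x^I(v')|\leq r^I\sigma^{m-1}N(v-v')$. Both inequalities follow.
\end{proof}

\begin{lemma}\label{lem_inverse}
Let $h\colon D(N)\to V$ be an analytic map which fixes the origin and has linear part $\id$. If $N(h)\leq c$ everywhere, with $c\geq1$, then $h$ restricts to an automorphism of $D(N,\rho)$ for every $\rho\leq1/c$.
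\end{lemma}

\begin{proof}
Let $\sigma<1/c$ and let $B$ be the closed polydisc $\{N\leq\sigma\}$. By Lemma~\ref{lem_schwarz}, the map $h_+$ is Lipschitz with constant $c\sigma<1$ on the $L$-points of $B$. Hence $h$ is an isometry on these points, and $g\mapsto\id-h_+\circ g$ is a contraction of the complete metric space of endomorphisms of $B$. Its fixed point $g$ satisfies $h\circ g=\id$. As $h$ is injective on $L$-points for all $L$, we also have $g\circ h=\id$. We conclude by letting $\sigma$ increase to $\rho$.
\end{proof}

The field $K$ is \emph{spherically complete} if every nested sequence of closed balls in $K$ has non-empty intersection. Ingleton's theorem \cite{Ing} then states that, given a seminorm on a $K$-vector space, a linear form on a subspace which is bounded by the seminorm extends to the whole space with the same bound. In particular, every line in a normed space has an orthogonal complement. By induction, every norm on a finite-dimensional space is then split, and every subspace has an orthogonal complement.

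\section{Unions of polydiscs}\label{sec_unions}

We now introduce the seminorm that measures the growth of a union of polydiscs, and explain how to take limits of functions which are only defined on the members of the union.

\medskip

An \emph{exhaustion} of a $K$-analytic space $X$ is an increasing sequence $(X_j)_{j\geq1}$ of open subsets which cover $X$ and are isomorphic to open polydiscs. If one exists, we call $X$ a \emph{union of polydiscs}. Equivalently, $X$ is covered by affinoid domains $B_j$, isomorphic to closed polydiscs, such that $B_j\subset\Int(B_{j+1})$.

Fix a point $x_0\in X_1(K)$, and let $V$ be the tangent space of $X$ at $x_0$. Using translations and linear maps, we find split norms $N_j$ on $V$ and isomorphisms
\[
\psi_j\colon X_j\xrightarrow{\ \sim\ }D(N_j),\qquad\psi_j(x_0)=0,\qquad d\psi_j(x_0)=\id.
\]
By Lemma~\ref{lem_schwarz}, the norm $N_j$ only depends on $X_j$, and $N_{j+1}\leq N_j$. We set $N_X=\lim_jN_j$, which is the analogue of the Kobayashi metric at $x_0$. Let $V_0$ be the kernel of this seminorm. We call $\dim V_0$ the \emph{corank} of $X$, and $\dim V/V_0$ its \emph{rank}.

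\begin{remark}\label{rem_intrinsic}
The seminorm $N_X$ does not depend on the exhaustion. Indeed, let $Y\cong D(M)$ be any open polydisc in $X$ through $x_0$, normalized as above. For $\sigma<1$ the subset $D(M,\sigma)$ is relatively compact, so it lies in some $X_j$, and then $N_j\leq M/\sigma$. Thus $N_X$ is the infimum of all such norms $M$. For example, if $X=D(M)\times\A^b$, then at every rational point $N_X$ is the pullback of $M$ by the first projection.
\end{remark}

Assume in the rest of this section that $K$ is spherically complete. By Ingleton's theorem we can fix a $K$-linear form $\Lim$ on the space of bounded sequences in $K$ such that
\[
\Lim(1,1,\ldots)=1\qquad\text{and}\qquad|\Lim(a_j)|\leq\limsup|a_j|.
\]
It only depends on the tail of a sequence. Applied to coordinates, it extends to bounded sequences in any finite-dimensional vector space. This extension commutes with linear maps, so it is independent of the choice of a basis.

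\begin{lemma}\label{lem_limit}
Let $f_j\in\OO(X_j)$ be functions such that $c_i=\sup_{j\geq i}\|f_j\|_{X_i}$ is finite for every $i$. There is a unique $f\in\OO(X)$ whose jets at $x_0$ are obtained by applying $\Lim$ to the jets of the $f_j$. It satisfies $\|f\|_{X_i}\leq c_i$ for all $i$.
\end{lemma}

\begin{proof}
For each $m$, the $m$-jets of the $f_j$ form a bounded sequence in a finite-dimensional space. Their images under $\Lim$ are compatible, and define an element $f$ of the completed local ring at $x_0$. Expand $f$ in orthogonal coordinates on $D(N_i)$. Its coefficients are obtained by applying $\Lim$ to those of the $f_j$, so they satisfy $|a_I|r^I\leq c_i$. Therefore $f$ converges on $X_i$ and is bounded there by $c_i$. The resulting functions glue, since a function on a polydisc is determined by its Taylor series.
\end{proof}

We write $f=\Lim f_j$. By construction, this operation commutes with multiplication by a fixed function, and with pullback by a fixed morphism which preserves base points.

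\section{The structure of a union}\label{sec_structure}

In this section $K$ is spherically complete and $X$ is a union of polydiscs of corank $b$. We construct a fibration of $X$ over a polydisc, and show that it is trivial when $b\leq1$.

\medskip

Let $\pr\colon V\to\overline V=V/V_0$ be the projection and let $\overline N$ be the norm induced by $N_X$ on $\overline V$. We set $D=D(\overline N)$.

\begin{theorem}\label{thm_structure}
There is a morphism $F\colon X\to D$, with $F(x_0)=0$ and $dF(x_0)=\pr$, which has the following properties.
\begin{enumerate}
\item There are an exhaustion $(Y_j)$ of $X$ and isomorphisms
\[
\chi_j=(F,t_j)\colon Y_j\xrightarrow{\ \sim\ }D(\overline N,\rho_j)\times D(M_j),
\]
where $\rho_j$ strictly increases to $1$, the $M_j$ are norms on $V_0$ with $M_{j+1}\leq M_j/2$, the map $t_j$ vanishes at $x_0$, and $dt_j(x_0)$ is the identity on $V_0$.
\item The map $F^*\colon\OO^b(D)\to\OO^b(X)$ is an isomorphism.
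\end{enumerate}
In particular $F$ is smooth and surjective, and its fibers are unions of $b$-dimensional polydiscs.
\end{theorem}

\begin{proof}
\emph{Step (i).} The maps $\pr\circ\psi_j\colon X_j\to\overline V$ take values in $D$, vanish at $x_0$, and have differential $\pr$ there. Apply Lemma~\ref{lem_limit} to their coordinates in an orthogonal basis for $\overline N$. We obtain a map $F\colon X\to\overline V$ with the same $1$-jet, such that $\overline N(F)\leq1$. By Lemma~\ref{lem_schwarz} it takes values in $D$.

\emph{Step (ii).} Let $\overline N_j$ be the quotient norm of $N_j$ on $\overline V$. Testing on an orthogonal basis for $\overline N$, we find real numbers $\theta_j<1$, tending to $1$, such that $\overline N\leq\overline N_j\leq\overline N/\theta_j$. In the same way, $N_j\leq\varepsilon_jN_1$ on $V_0$, with $\varepsilon_j\to0$.

Let $p_j\colon V\to V_0$ be the projection along an $N_j$-orthogonal complement of $V_0$. The map $(\pr,p_j)$ identifies $V$ with $\overline V\oplus V_0$, and $N_j$ with $\max(\overline N_j,N_j|_{V_0})$. Under this identification, the map $h=(F\circ\psi_j^{-1},p_j)$ on $D(N_j)$ has linear part $\id$ and satisfies $N_j(h)\leq1/\theta_j$. By Lemma~\ref{lem_inverse}, it restricts to an automorphism of each of the two outer terms of
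\[
D(N_j,\theta_j^2)\ \subset\ D(\overline N,\theta_j^2)\times D(N_j|_{V_0},\theta_j)\ \subset\ D(N_j,\theta_j).
\]
Let $Y_j$ be the subset of $\psi_j^{-1}D(N_j,\theta_j)$ which $h\circ\psi_j$ maps onto the middle term. It is relatively compact in $X$ and contains $\psi_j^{-1}D(N_j,\theta_j^2)$. It has a product decomposition of the required form, with $t_j=p_j\circ\psi_j$, $\rho_j=\theta_j^2$ and $M_j=\theta_j^{-1}N_j|_{V_0}$.

A compact subset $C$ of $X$ lies in some $X_i$, and $N_i(\psi_i)\leq\sigma$ on $C$ for some $\sigma<1$. Lemma~\ref{lem_schwarz} gives $N_j(\psi_j)\leq\sigma$ on $C$ for all $j\geq i$, so $C\subset Y_j$ for large $j$. A subsequence of $(Y_j)$ therefore satisfies all the conditions of (i).

\emph{Step (iii).} Set $P_j=\max(\overline N/\rho_j,M_j)$, so that $\chi_j$ identifies $Y_j$ with $D(P_j)$. Let $x,x'\in Y_i(L)$ satisfy $F(x)=F(x')$, and choose $\sigma<1$ which bounds $P_i(\chi_i(x))$ and $P_i(\chi_i(x'))$. By Lemma~\ref{lem_schwarz}, the same bounds hold with $i$ replaced by any $j\geq i$. The difference $\delta_j=\chi_j(x)-\chi_j(x')$ lies in $V_0\otimes L$, on which the linear part of $\chi_{j+1}\circ\chi_j^{-1}$ is the identity. Hence the same lemma yields
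\[
M_{j+1}(\delta_{j+1})\leq\max\big(M_{j+1}(\delta_j),\sigma M_j(\delta_j)\big)\leq\max(1/2,\sigma)\,M_j(\delta_j),
\]
and $M_j(\delta_j)$ tends to zero. If $g\in\OO^b(X)$, then $|g(x)-g(x')|\leq\|g\|_XM_j(\delta_j)$ for all $j\geq i$, so that $g(x)=g(x')$. Thus $g=G_j\circ F$ on $Y_j$, where $G_j(s)=g(\chi_j^{-1}(s,0))$. The $G_j$ glue to a bounded function on $D$. Since $F$ is surjective, this proves (ii).
\end{proof}

The theorem shows in particular that the corank does not depend on $x_0$.

\begin{corollary}\label{cor_bounded}
The following conditions are equivalent:
\begin{enumerate}
\item $X$ is isomorphic to an open polydisc;
\item bounded functions separate the points of $X(K)$;
\item $X$ has corank zero.
\end{enumerate}
They hold whenever $X$ is an open subset of an affinoid space.
\end{corollary}

\begin{proof}
Clearly (i) implies (ii), and (ii) holds for open subsets of affinoid spaces. If $b>0$, the fiber $F^{-1}(0)$ has infinitely many rational points and bounded functions are constant on it, so (ii) implies (iii). If $b=0$, then $F$ maps each $Y_j$ isomorphically onto $D(\overline N,\rho_j)$, so it is an isomorphism.
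\end{proof}

We now turn to the first unbounded case.

\begin{theorem}\label{thm_corank_one}
If $X$ has corank one, then it is isomorphic over $D$ to $D\times\A^1$.
\end{theorem}

\begin{proof}
Write $D_j=D(\overline N,\rho_j)$ and identify $V_0$ with $K$, so that $D(M_j)$ is a disc of radius $R_j$, with $R_j\to\infty$. The functions $t_j$ need not be uniformly bounded on $Y_i$, so we average their differences instead.

The space $Z=X\times_DX$ is exhausted by the polydiscs $Z_j=Y_j\times_DY_j$, with coordinates $(s,t_j,t_j')$. Set $\Delta_j=t_j-t_j'$. For $i\leq j$ we can write $\Delta_j=w_{ij}\Delta_i$ on $Z_i$. The function $w_{ij}$ has no zeros off the diagonal because $Y_i\to Y_j$ is injective on $L$-points, and none on the diagonal because this map is \'etale. It equals $1$ at $(x_0,x_0)$, so $|w_{ij}|=1$ everywhere. Lemma~\ref{lem_limit} therefore provides a function $\Delta=\Lim\Delta_j$ on $Z$. On $Z_i$ we have $\Delta=w_i\Delta_i$, where $w_i=\Lim_jw_{ij}$ is bounded by $1$ and equals $1$ at the base point. Moreover, the identity
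\[
\Delta(x,x'')=\Delta(x,x')+\Delta(x',x'')
\]
holds on $X\times_DX\times_DX$, since it holds for each $\Delta_j$ and can be checked on jets.

Let $\sigma_i\colon D_i\to Y_i$ be the section $t_i=0$, and set $\tau_i(x)=\Delta(x,\sigma_i(F(x)))$ on $F^{-1}(D_i)$. Then $\tau_{i+1}-\tau_i=\beta_i\circ F$, with $\beta_i=\Delta(\sigma_i,\sigma_{i+1})\in\OO(D_i)$. Choose polynomials $q_i$ such that $\|\beta_i-q_i\|_{D_{i-1}}\leq2^{-i}$ for $i\geq2$, and put
\[
\gamma_i=\sum_{m\geq i}(\beta_m-q_m)-\sum_{m<i}q_m\in\OO(D_i).
\]
We have $\gamma_i-\gamma_{i+1}=\beta_i$, so the functions $\tau_i+\gamma_i\circ F$ glue to a function $\tau$ on $X$.

On $Y_j$ we have $\tau_j=t_jw_j(s,t_j,0)$. By Lemma~\ref{lem_inverse}, the map $(s,t)\mapsto(s,tw_j(s,t,0))$ is an automorphism of $D_j\times D(M_j)$. Hence $(F,\tau)$ maps $Y_j$ isomorphically onto
\[
Y_j'=\big\{(s,z)\in D_j\times\A^1\ \big|\ |z-\gamma_j(s)|<R_j\big\}.
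\]
It remains to see that these sets cover $D\times\A^1$. Let $(s,z)$ be an $L$-point with $s\in D_i(L)$. For $j\geq i$ the point $(s,\gamma_i(s))$ lies in $Y_i'\subset Y_j'$, so $(s,z)$ lies in $Y_j'$ as soon as $R_j>|z-\gamma_i(s)|$.
\end{proof}

\section{Exotic unions}\label{sec_exotic}

From now on $K$ is no longer assumed to be spherically complete. In this section we show that the results above are optimal, beginning with the hypothesis on the field.

\begin{theorem}\label{thm_not_spherical}
Let $n\geq2$. The field $K$ is spherically complete if and only if every bounded open subset of $\A^n$ which is a union of polydiscs is isomorphic to an open polydisc.
\end{theorem}

\begin{proof}
One implication is Corollary~\ref{cor_bounded}. For the other, suppose that the closed balls of $K$ with centers $a_j$ and radii $r_j$ are nested and have empty intersection. We may assume that $r_j$ decreases, and its limit $r$ is positive because $K$ is complete. Since $|a_{j+1}-a_j|\leq r_j$, the polydiscs
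\[
X_j=\big\{|x_1|<r/r_j,\ \ |x_2-a_jx_1|<r,\ \ |x_i|<1\text{ for }i\geq3\big\}
\]
form an increasing sequence. Their union $X$ is bounded, and at the origin
\[
N_X(x)=\max\Big(|x_1|,\ r^{-1}\lim_j|x_2-a_jx_1|,\ |x_3|,\ldots,|x_n|\Big).
\]
Any $y\in K$ lies outside one of the balls, so $\lim_j|y-a_j|>r$. Hence $|x_1|<N_X(x)$ for every non-zero $x\in K^n$. On the other hand $N_X(1,a_j,0,\ldots,0)\leq r_j/r$. The supremum of $|x_1|/N_X(x)$ is therefore equal to $1$ and is not attained. For a split norm it would be attained on an orthogonal basis. So $N_X$ is not split, and $X$ is not a polydisc by Remark~\ref{rem_intrinsic}.
\end{proof}

In the next two constructions we fix $c\in K$ with $0<|c|<1$. The first uses a sequence of H\'enon maps, as in \cite{F04}.

\begin{theorem}\label{thm_short}
For all $a\geq0$ and $b\geq2$ there is a union of polydiscs of rank $a$ and corank $b$ which is not isomorphic to the product of an open polydisc and an affine space.
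\end{theorem}

\begin{proof}
Let $(z_0,w_0)$ be the coordinates of $\A^2$. For $j\geq1$ set $c_j=c^{2^{j-1}}$ and
\[
z_j=z_{j-1}^2+c_jw_{j-1},\qquad w_j=c_jz_{j-1}.
\]
Each pair $(z_j,w_j)$ is a system of coordinates, and the bidiscs $\{|z_j|<1,\,|w_j|<1\}$ form an increasing sequence. Their norms at the origin are $|c_1\cdots c_j|$ times the standard one, so their union $\Omega$ has corank two. Set $\Omega'=\Omega\times\A^{b-2}$. For a compact subset $C$ of $\Omega'$ we define
\[
\lambda(C)=\limsup_j2^{-j}\log\|z_j\|_C\in[-\infty,0].
\]
Let $|c|<\sigma<1$. At the Gauss point of the closed polydisc with all radii equal to $\sigma$, induction gives $|z_j|=\sigma^{2^j}$ and $|w_j|\leq\sigma^{2^j}$. Thus $\lambda$ takes the value $\log\sigma$ on this polydisc.

Suppose that there is an isomorphism $\A^b\to\Omega'$. We may assume that it preserves the origin. Let $C_R$ be the image of the closed polydisc with all radii equal to $R$. Since $\log\|z_j\|_{C_R}$ is a convex function of $\log R$, for $R<R'<R''$ we have
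\[
\lambda(C_R)\leq\lambda(C_{R'})\leq(1-\varepsilon)\lambda(C_R)+\varepsilon\lambda(C_{R''})\leq(1-\varepsilon)\lambda(C_R),
\]
where $\varepsilon=\log(R'/R)/\log(R''/R)$. Letting $R''$ tend to infinity, we see that $\lambda(C_R)$ does not depend on $R$. Hence $\lambda$ takes the same value on all compact neighborhoods of the origin, a contradiction.

Finally, let $X=D_0\times\Omega'$, where $D_0$ is an open polydisc of dimension $a$. Suppose that there is an isomorphism $D_1\times\A^{b'}\to X$ preserving the origin, with $D_1$ an open polydisc. Then $b'=b$ by Remark~\ref{rem_intrinsic}. Bounded functions on $\A^b$ are constant, so $\{0\}\times\A^b$ is mapped into $\{0\}\times\Omega'$. This gives a closed immersion between smooth connected spaces of the same dimension, hence an isomorphism $\A^b\cong\Omega'$, which we have just excluded.
\end{proof}

The second construction is based on the following map, introduced by Wermer \cite{Wer} over the complex numbers.

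\begin{lemma}\label{lem_wermer}
The map $W(z,w,t)=(z,\,zw+t,\,zw^2-w+2wt)$ is an open immersion of $\A^2\times\{|t|<1\}$ into $\A^3$. It fixes the origin, and $W(z,z^{-1},0)=(z,1,0)$.
\end{lemma}

\begin{proof}
Let $(z,u,v)$ be the coordinates of the target. We have $W^*(u^2-u-zv)=t^2-t$, and $t\mapsto t^2-t$ is an automorphism of the open unit disc. On the open set $\{|u^2-u-zv|<1\}$ we may therefore define an analytic function $t$ by the conditions $|t|<1$ and $t^2-t=u^2-u-zv$. It satisfies $(u-t)(u+t-1)=zv$. Let $U$ be the open subset where $z$ and $u+t-1$ do not both vanish. It contains the image of $W$, because $2t-1\neq0$. On $U$, the formula
\[
w=\frac{u-t}{z}=\frac{v}{u+t-1}
\]
defines an analytic function, and $(z,w,t)$ is inverse to $W$. The last assertions are immediate.
\end{proof}

\begin{theorem}\label{thm_no_functions}
For every $n\geq3$ there is a union of $n$-dimensional polydiscs $X$ such that $\OO(X)=K$.
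\end{theorem}

\begin{proof}
Let $Y\subset\A^n$ be an open polydisc centered at the origin, $q\neq0$ a rational point of $Y$, and $U\subset Y$ a neighborhood of the origin. We claim that there is an open immersion $\iota$ of $Y$ into an open polydisc $Y'$, preserving the origin, such that
\begin{equation}\label{eq_hull}
|f(\iota(q))|\leq\|f\|_{\iota(U)}\qquad\text{for all }f\in\OO(Y').
\end{equation}
Indeed, complete $q$ to a basis $(e,q,e_3,\ldots,e_n)$ of $K^n$. Given $\varepsilon,\mu\in K^\times$, let $(z,w,t,x_4,\ldots,x_n)$ be the coordinates in the basis
\[
\varepsilon e,\quad\varepsilon(q-\varepsilon^2e),\quad\mu e_3,\quad e_4,\ \ldots,\ e_n.
\]
Then $q=(\varepsilon,\varepsilon^{-1},0,\ldots,0)$. Choose $|\varepsilon|<1$ so small that the closed unit bidisc of the $(z,w)$-plane lies in $U$, and $|\mu|$ so large that $|t|<1$ on $Y$. By Lemma~\ref{lem_wermer}, the map $\iota=W\times\id$ is an open immersion on $Y$. Let $Y'$ be an open polydisc containing the bounded set $\iota(Y)$ and the closed disc $\{(z,1,0,\ldots,0)\mid|z|\leq1\}$. This disc contains $\iota(q)$. Its Gauss point lies in $\iota(U)$, since $|z|=|z^{-1}|=1$ there. Hence \eqref{eq_hull} follows from the maximum principle.

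Now let $X_1$ be the open unit polydisc, let $S=\{c^m\mid m\geq1\}^n\subset X_1(K)$, and let $U_m\subset X_1$ be the polydisc with all radii equal to $|c|^m$. Enumerate the pairs $(q,U_m)$ with $q\in S$. Define $X_j\to X_{j+1}$ inductively by applying the claim to the image in $X_j$ of the $j$-th pair, and let $X$ be the union of the $X_j$. If $f\in\OO(X)$ vanishes at the origin, then $|f(q)|\leq\|f\|_{U_m}$ for all $q\in S$ and all $m$, so $f$ vanishes on $S$. By the principle of isolated zeros, applied to one variable at a time, $f$ vanishes on $X_1$. It then vanishes on every $X_j$.
\end{proof}

\section{Unions of bidiscs}\label{sec_bidiscs}

In this section we show that Theorem~\ref{thm_no_functions} has no counterpart in dimension two, and then describe unions of bidiscs more precisely in residue characteristic zero.

\medskip

Recall that an affinoid domain $B$ of an affinoid space $B'$ is a Weierstrass domain if and only if $\OO(B')\to\OO(B)$ has dense image. A space is \emph{Stein} if it is covered by affinoid domains $B_j\subset\Int(B_{j+1})$, each a Weierstrass domain in the next. Analytic functions separate the rational points of a Stein space \cite{Kie}, so the spaces of Theorem~\ref{thm_no_functions} are not Stein.

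\begin{theorem}\label{thm_runge}
Let $n\leq2$, let $B'$ be a closed polydisc of dimension $n$, and let $B$ be an affinoid domain of $B'$ which is isomorphic to a closed polydisc. Then $B$ is a Weierstrass domain of $B'$. Consequently, every union of polydiscs of dimension at most two is Stein.
\end{theorem}

\begin{proof}
For $n=1$, the image of a closed disc under a non-constant function is a closed disc, so let $n=2$. Density can be checked after extending scalars, because a Banach space $Q$ injects into $Q\widehat\otimes_KL$. We may thus assume that $K$ is algebraically closed and that $B$ and $B'$ are unit bidiscs, with coordinates $(u,v)$ and $(x,y)$ respectively.

After translating $x$, and replacing $B'$ by a Weierstrass domain $\{|x|\leq r\}$ which we rescale, we may assume that the reduction $\tilde x\in k[u,v]$ of $x|_B$ is not constant. After a linear change of $(u,v)$, it is a constant multiple of a polynomial which is monic in $u$. Weierstrass division then shows that $K\langle u,v\rangle$ is finite over $K\langle x,v\rangle$. Therefore the map $(x,y,v)$ from $B$ to the closed unit tridisc is a finite monomorphism, that is a closed immersion. As $K\langle x,y,v\rangle$ is factorial, its image is defined by one equation
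\[
P=\sum_{m\geq0}P_m(x,y)\,v^m.
\]

Let $p$ be an $L$-point of $B'$. The zero scheme of $P(p,v)$ in the closed unit disc is the fiber of $B\to B'$ over $p$. It is a reduced $L$-point if $p$ lies in $B$, and it is empty otherwise. Hence $P(p,v)$ is non-zero, and its Weierstrass degree is $1$ in the first case and $0$ in the second. It follows that
\[
B=\big\{|P_0|\leq|P_1|\big\},
\]
and that $P_1$ has no zeros on $B$. Since $B$ is a polydisc, there are $c\in K^\times$ and $\varepsilon\in(0,1)$ such that $\|P_1-c\|_B\leq\varepsilon|c|$. We conclude that
\[
B=\big\{|P_1-c|\leq\varepsilon|c|,\ \ |P_0|\leq|c|\big\},
\]
which is a Weierstrass domain.
\end{proof}

In the rest of the paper, $K$ is algebraically closed and $k$ has characteristic zero. Our next goal is to straighten bidiscs in $\A^2$ by polynomial automorphisms. We start with a lemma on embedded discs, whose proof adapts the method of approximate roots of \cite{AM}.

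\begin{lemma}\label{lem_disc}
Let $x,y\in K^\circ\langle t\rangle$ define a closed immersion of the closed unit disc into the closed unit bidisc, and assume that $\tilde x$ is not constant. Then the subring $k[\tilde x,\tilde y]$ of $k[t]$ is a polynomial ring in one variable.
\end{lemma}

\begin{proof}
Set $R=K\langle x\rangle$, $T=K\langle t\rangle$ and $n=\deg\tilde x$, and denote by $R^\circ$ and $T^\circ$ the unit balls. By Weierstrass division, $1,\ldots,t^{n-1}$ is an $R^\circ$-basis of $T^\circ$. The submodule $R[y]$ of $T$ is closed and dense, so $T=R[y]$. The minimal polynomial $P$ of $y$ over $R$ is thus monic of degree $n$.

Let $F\subset F'$ be the fraction fields of $R$ and $T$, with their Gauss absolute values. The valuation ring of $F'$ is free of rank $n$ over that of $F$, and its saturated submodules are direct summands. In particular, for $d\leq n$, the $F$-span $U_d$ of $1,\ldots,y^{d-1}$ has an orthogonal complement, and its reduction $\tilde U_d\subset k(t)$ has dimension $d$ over $k(\tilde x)$. Among the monic polynomials $\varphi\in F[Y]$ of degree $d$, some therefore minimize $|\varphi(y)|$. We call them \emph{optimal}. For $d=n$ the only one is $P$.

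\emph{Step (i).} Suppose that $d<n$ and that $\tilde U_d$ is a field. Let $\varphi$ be optimal of degree $d$, and let $z$ be the reduction of $\varphi(y)/c$, where $c\in K$ and $|c|=|\varphi(y)|$. By optimality $z\notin\tilde U_d$. The field $\tilde U_d(z)$ is generated by $\tilde U_{d+1}$, so its degree $m\geq2$ over $\tilde U_d$ does not depend on $\varphi$. We have $md\leq n$, the sum
\[
U_{md}=\bigoplus_{0\leq j<m}U_d\,\varphi(y)^j
\]
is orthogonal, and $\tilde U_{md}$ is the field $\tilde U_d(z)$.

Let $\varphi'$ be optimal of degree $md$. As $z^m\in\tilde U_{md}$, we have $|\varphi'(y)|<|\varphi(y)|^m$. Write $\varphi'=\varphi^m+a_1\varphi^{m-1}+\cdots+a_m$, with $\deg a_j<d$. Orthogonality gives $|a_1(y)|\leq|\varphi(y)|$. Since $|m|=1$, the polynomial $\varphi+a_1/m$ is again optimal, and if $a_1\neq0$ then substituting it for $\varphi$ lowers the degree of $\varphi'-\varphi^m$. After finitely many substitutions we get $\deg(\varphi'-\varphi^m)<(m-1)d$. This inequality determines the coefficients of $\varphi$ as polynomials over $\Q$ in those of $\varphi'$. Hence, if $\varphi'\in R[Y]$, we can choose $\varphi\in R[Y]$.

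\emph{Step (ii).} Starting with $d_0=1$, the previous step produces degrees $d_0<d_1<\cdots<d_s=n$, each dividing the next. Descending from $\varphi_s=P$, it gives optimal polynomials $\varphi_i\in R[Y]$ of degree $d_i$. The products $\prod_{i<s}\varphi_i(y)^{e_i}$, with $0\leq e_i<d_{i+1}/d_i$, are the values at $y$ of monic polynomials of degrees $0,\ldots,n-1$, so they form an $R$-basis of $T$. They are also orthogonal over $F$. Once divided by suitable constants, they therefore form an $R^\circ$-basis of $T^\circ$, and reduce to a $k[\tilde x]$-basis of $k[t]$.

If $\tilde y\in k(\tilde x)$, then $\tilde y\in k[\tilde x]$ by integrality and we are done. Otherwise $Y$ is optimal, so $\varphi_0=Y-a$ with $a\in R^\circ$. Our basis then contains the powers $(\tilde y-\tilde a)^j$ for $j<d_1$, and these span the field $k(\tilde x,\tilde y)$ over $k(\tilde x)$. Hence $k[\tilde x,\tilde y]=k[t]\cap k(\tilde x,\tilde y)$. By L\"uroth's theorem, a subfield of $k(t)$ containing $k$ and a non-constant polynomial equals $k(h)$ for some $h\in k[t]$, and then $k[t]\cap k(h)=k[h]$.
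\end{proof}

Let $E$ be the closed unit bidisc, with coordinates $(u,v)$. By an \emph{embedding} we mean an isomorphism onto an affinoid domain. We use three classical facts. An endomorphism of $E$ is an automorphism if its reduction is one \cite[\S5.1.3]{BGR}. Every automorphism of the affine plane over $k$ is a product of affine and triangular maps \cite{Jung}, so it lifts to a polynomial automorphism over $K^\circ$. Finally, by the Abhyankar--Moh--Suzuki theorem \cite{AM,Suz}, every closed immersion of the affine line into the affine plane over $k$ is carried by an automorphism of the plane to $s\mapsto(s,0)$.

\begin{proposition}\label{prop_straighten}
Let $\psi,\psi'\colon E\to\A^2$ be embeddings.
\begin{enumerate}
\item There is a polynomial automorphism $\Phi$ of $\A^2$ such that $\Phi\circ\psi$ is an automorphism of $E$.
\item If the Jacobians of $\psi$ and $\psi'$ have constant ratio, then $\psi$ is a uniform limit of maps $\Phi\circ\psi'$, with $\Phi$ a polynomial automorphism.
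\end{enumerate}
\end{proposition}

\begin{proof}
Write $\psi=(x,y)$. After an affine transformation we have $\|x\|_E=1$ and $\tilde x\notin k$. We prove (i) by induction on $\deg\tilde x$.

Let $\mu$ be the leading monomial of $\tilde x$ for the graded lexicographic order. The powers $x^j$, for $j\geq0$, and the monomials which are not powers of $\mu$ form an orthonormal basis of $K\langle u,v\rangle$. Indeed, this holds by triangularity if $x$ is replaced by the sum $x_*$ of its terms with unit coefficients, and $\|x^j-x_*^j\|\leq\|x-x_*\|<1$ for all $j$. Write accordingly $y=a(x)+r$, where $r$ involves no power of $\mu$. We have $r\neq0$ because $\psi$ has non-zero Jacobian. Replace $y$ by $(y-a'(x))/c$, where $|c|=\|r\|$ and $a'$ is a polynomial with $\|a-a'\|<\|r\|$. Then $\|y\|_E=1$ and $\tilde y\notin k[\tilde x]$, and $\psi$ is an embedding of $E$ into $E$.

Suppose first that $\tilde x$ and $\tilde y$ are algebraically independent. Then $\psi$ fixes the Gauss point. Embeddings preserve completed residue fields, so $\tilde\psi$ is birational. The Jacobian of $\psi$ is invertible on $E$ and has non-zero reduction, so this reduction is a constant. Thus $\tilde\psi$ is \'etale and birational, hence an open immersion, and it is surjective by the Ax--Grothendieck theorem. Therefore $\psi$ is an automorphism of $E$.

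Suppose now that $\tilde x$ and $\tilde y$ are algebraically dependent. Restrict $\psi$ to a linear closed unit disc in $E$ on whose reduction $\tilde x$ is not constant. This restriction is a finite monomorphism to $E$, hence a closed immersion. The one-dimensional domain $k[\tilde x,\tilde y]$ injects into the coordinate ring of the reduced line, so Lemma~\ref{lem_disc} gives $k[\tilde x,\tilde y]=k[h]$ for some $h\in k[u,v]$. As $\tilde y\notin k[\tilde x]$, we have $\deg h<\deg\tilde x$. By the Abhyankar--Moh--Suzuki theorem, after composing with a polynomial automorphism over $K^\circ$ we have $\tilde\psi=(h,0)$. The induction hypothesis now applies, and (i) follows.

By (i), in order to prove (ii) it suffices to approximate an automorphism $g$ of $E$ with constant Jacobian by polynomial automorphisms. We use the standard argument with shears, as in \cite{Ani}. Composing $g$ with a lift of $\tilde g^{-1}$ and with a diagonal map, we may assume that it has Jacobian $1$ and is congruent to $\id$ modulo some $\pi\in K$ with $0<|\pi|<1$. Suppose that $g=\id+\pi^m\xi$, with $m\geq1$ and $\|\xi\|\leq1$. Modulo $\pi$, the vector field $\xi$ is polynomial and has divergence zero. As $K^\circ/\pi$ is a $\Q$-algebra, we get $\xi\equiv(\partial_vH,-\partial_uH)$ for some $H\in K^\circ[u,v]$. Write $H$ as a finite sum of terms $H_i=c_i\ell_i^{d_i}$, where $c_i\in K^\circ$ and $\ell_i$ is a linear form over $\Q$. Each map $\id+\pi^m(\partial_vH_i,-\partial_uH_i)$ is a polynomial automorphism over $K^\circ$ with Jacobian $1$, and their product is congruent to $g$ modulo $\pi^{m+1}$. We conclude by induction on $m$.
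\end{proof}

We can now complete the picture in dimension two. The limit argument below is the usual one from complex analysis. The point is that it requires no convexity assumption on the inclusions.

\begin{theorem}\label{thm_plane}
Let $K$ be algebraically closed of residue characteristic zero, and let $X$ be a $K$-analytic space.
\begin{enumerate}
\item If $K$ is spherically complete and $X$ is a union of bidiscs, then $X$ is isomorphic to an open subset of $\A^2$ of the form $\bigcup_j\Phi_j(E)$, where the $\Phi_j$ are polynomial automorphisms and the union is increasing.
\item If $X$ is the union of an increasing sequence of open subsets isomorphic to $\A^2$, then $X\cong\A^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
In the situation of (i), choose an exhaustion $(X_j)$ and nowhere vanishing $2$-forms $\omega_j$ on $X_j$ which all agree at $x_0$. For $j\geq i$ we have $|\omega_j/\omega_i|=1$ on $X_i$. The function $\Lim_j(\omega_j/\omega_i)$ is bounded by $1$ on $X_i$ and equals $1$ at $x_0$, so it is invertible by Lemma~\ref{lem_schwarz}. The forms $\Lim_j(\omega_j/\omega_i)\,\omega_i$ thus glue to a nowhere vanishing form $\omega$ on $X$.

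Cover $X$ by affinoid domains $B_j\cong E$ with $B_j\subset\Int(B_{j+1})$. On $B_j$ we have $\omega=c(1+g)\,du\wedge dv$, with $\|g\|<1$. Replacing $u$ by $u+\int g\,du$, which is allowed as $k$ has characteristic zero, we obtain an embedding $\alpha_j\colon B_j\to\A^2$ that pulls back the standard $2$-form to a constant multiple of $\omega$.

We modify the $\alpha_j$ one after the other. Once $\alpha_j$ is fixed, Proposition~\ref{prop_straighten}(i) gives $\alpha_j(B_j)=\Phi_j(E)$ for a polynomial automorphism $\Phi_j$. If $\alpha$ is close enough to $\alpha_j$, say within $\varepsilon_j$, then $\Phi_j^{-1}\circ\alpha$ and $\Phi_j^{-1}\circ\alpha_j$ have the same reduction, so $\alpha$ is an embedding with the same image. We choose the $\varepsilon_j$ decreasing to zero. By Proposition~\ref{prop_straighten}(ii), after composing $\alpha_{j+1}$ with a polynomial automorphism we have $\|\alpha_{j+1}-\alpha_j\|_{B_j}\leq\varepsilon_j$. The limit $\alpha\colon X\to\A^2$ then maps each $B_j$ isomorphically onto $\Phi_j(E)$, which proves (i).

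For (ii), write $X=\bigcup A_j$, with isomorphisms $\alpha_j\colon A_j\to\A^2$. The transition maps have constant Jacobians, because invertible functions on $\A^2$ are constant. For each $i$ choose an increasing sequence of compact sets $(C_{ij})_j$ covering $A_i$. We run the same induction, except that $B_j$ is chosen after $\alpha_j$ has been fixed. We take it to be the preimage under $\alpha_j$ of a closed bidisc centered at the origin, with both radii in $|K^\times|$ and at least $j$, so large that $\Int(B_j)$ contains $B_{j-1}$ and $C_{1j},\ldots,C_{jj}$. Then the $B_j$ cover $X$ and their images $\alpha(B_j)=\alpha_j(B_j)$ cover $\A^2$. Hence $\alpha$ is an isomorphism.
\end{proof}

\end{document}
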